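\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\gal}{Gal}
\def\ff{{\mathbb F}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\gm{{\mathbb G_m}}
\def\kbar{{\overline K}}
\def\ksep{{K^{\mathrm{sep}}}}
\def\tbar{{\overline T}}
\def\btil{{\widetilde B}}

\title{Parameter spaces for algebraic equivalence over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

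\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that over a perfect field every algebraically trivial cycle is parameterized by an abelian variety. We show that over an arbitrary field it is parameterized by a pseudo-abelian variety. Abelian varieties do not suffice over any imperfect field: the statement fails for $1$-cycles on smooth projective threefolds, and by arbitrarily large powers of the characteristic. We also determine all algebraic extensions $L/K$ for which algebraic equivalence over $L$ is realized by smooth varieties, by curves, or by abelian varieties defined over $K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme of finite type over a field $K$, and let $T$ be a smooth geometrically integral $K$-variety. We say that a class $a\in\chow_i(X)$ is \emph{parameterized by $T$} if $a=Z_{t_1}-Z_{t_0}$ for some $Z\in\chow_{i+\dim T}(T\times_KX)$ and some $t_0,t_1\in T(K)$. The algebraically trivial classes are those parameterized by some $T$ \cite[Def.~10.3]{fulton}. For an algebraic extension $L/K$ we use the same term for classes $a\in\chow_i(X_L)$. In that case $T$ and $Z$ must still be defined over $K$, while $t_0$ and $t_1$ are $L$-points.

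Weil \cite[Lem.~9]{weil} proved that over an algebraically closed field one can always take for $T$ a smooth projective curve, or an abelian variety. Achter, Casalaina-Martin and Vial \cite[Thms.~1 and 2]{ACMV} proved that if $L/K$ is separable, then each algebraically trivial class on $X_L$ is parameterized by a smooth curve over $K$. If in addition $K$ is perfect, they showed that a smooth projective curve or an abelian variety will do. Without these two hypotheses on the fields, their results hold after inverting the characteristic. Our purpose is to settle what happens with integer coefficients.

Following Totaro \cite{totaroPAV}, a \emph{pseudo-abelian variety} is a smooth connected $K$-group with no nontrivial smooth connected affine normal $K$-subgroup. Over a perfect field this is the same thing as an abelian variety, by Chevalley's theorem. Our first result therefore extends the theorem on abelian varieties in \cite{ACMV} to all base fields.

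\begin{teoalpha}[Theorem \ref{T:pseudo}]\label{thA}
Let $K$ be any field, let $L/K$ be a separable algebraic extension, and let $X$ be a scheme of finite type over $K$. Every algebraically trivial class in $\chow_i(X_L)$ is parameterized by a pseudo-abelian variety over $K$.
\end{teoalpha}

It is easy to see that the prefix ``pseudo'' is needed for some non-smooth $X$. Indeed, a regular projective curve can have a nonzero affine Jacobian, and every map to that Jacobian from an abelian variety is constant. The real question is whether the prefix is needed for smooth projective $X$. It is not needed for divisors or zero-cycles (Proposition \ref{P:low}), so the first case to decide is that of $1$-cycles on threefolds. For geometrically rational threefolds, Benoist and Wittenberg \cite[Thm.~3.1]{BW} construct over any field an intermediate Jacobian that is an abelian variety. General threefolds behave differently.

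\begin{teoalpha}[Theorem \ref{T:threefold}]\label{thB}
Let $K$ be an imperfect field of characteristic $p$, and let $n\ge1$. There exist a smooth projective geometrically integral threefold $X$ over $K$ and an algebraically trivial class $a\in\chow_1(X)$ such that, for every separable algebraic extension $L/K$ and every integer $m$, the class $ma_L$ is parameterized by a smooth projective variety if and only if $p^n$ divides $m$.
\end{teoalpha}

Thus Weil's theorem holds for smooth projective varieties over $K$ exactly when $K$ is perfect. The dimension in Theorem \ref{thB} is the smallest possible, and the power of $p$ that appears in \cite[Lem.~3.8]{ACMV} admits no bound in terms of $K$ and $\dim X$.

\medskip

We next turn to the separability hypothesis. Say that a collection of smooth geometrically integral $K$-varieties \emph{suffices for $L/K$} if, for every $X$ of finite type over $K$, every algebraically trivial class on $X_L$ is parameterized by a member of the collection. Write $p\nmid[\kbar:L]$ if every finite extension of $L$ has degree prime to $p$. This forces $L$ to be perfect, and it holds for $L=\kbar$.

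\begin{teoalpha}[\S\ref{S:proofC}]\label{thC}
Let $L/K$ be an algebraic extension of fields of characteristic $p>0$.
\begin{enumerate}
\item Smooth varieties suffice for $L/K$ if and only if $L/K$ is separable or $p\nmid[\kbar:L]$. In that case pseudo-abelian varieties suffice.
\item Smooth projective varieties suffice if and only if $K$ is perfect or $p\nmid[\kbar:L]$. In that case abelian varieties suffice.
\item Smooth curves suffice if and only if either $L/K$ is separable, or $p\nmid[\kbar:L]$ and $[K:K^p]\le p$.
\item Smooth projective curves suffice if and only if either $K$ is perfect, or $p\nmid[\kbar:L]$ and $[K:K^p]\le p$.
\end{enumerate}
\end{teoalpha}

This gives the exact range of validity of each assertion in \cite[Thm.~2]{ACMV}. For example, an algebraically trivial class on $X_\kbar$ is always parameterized by an abelian variety over $K$, though not always by a curve over $K$. Whenever the condition in (1) fails, we give a counterexample on a smooth threefold. That threefold is projective if $L$ is imperfect, and in particular for every finite inseparable extension. For perfect $L$ it is only quasi-projective, and we do not know whether a smooth projective example exists.

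Theorem \ref{thA} is proved by covering the Jacobian of a regular curve by a pseudo-abelian variety to which a given point lifts. The cover is a Witt vector version of Totaro's construction for groups of exponent $p$ \cite[\S6]{totaroPAV}. The threefold in Theorem \ref{thB} is the product of a surface $Y$ and a curve $D$. Like Igusa's surface \cite{igusa}, $Y$ is a free quotient of a product of curves by a $p$-group. It is fibered over a curve, and the fibration has a section over a purely inseparable extension. Nevertheless, over $\ksep$ every class in $H^2(Y,\mu_{p^n})$ has degree zero on a fiber. By duality, this forces a certain $\mu_{p^n}$-torsor attached to a family of $1$-cycles on $Y\times D$ to be geometrically trivial. Such a torsor is constant on a smooth projective parameter space, but need not be constant on an open one. The idea of testing $1$-cycles on the product of a surface and a curve against torsors occurs, in another context, in work of Benoist and Ottem \cite{BO}.

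\subsection*{Notation and conventions}
Our reference for cycles is \cite{fulton}. A \emph{variety} is an integral scheme of finite type over a field, and $d_T$ is the dimension of $T$. For $t\in T(L)$, the class $Z_t$ is the refined Gysin fiber of $Z_L$ at the corresponding point of $T_L$. Algebraic extensions of $K$ are taken inside an algebraic closure $\kbar$, and $\ksep$ is the separable closure. In characteristic $p$, the letter $q$ denotes a power of $p$. Cohomology with coefficients in $\mu_q$ is fppf cohomology, and $\br(V)=H^2(V,\gm)$.

If $K'/K$ is finite and purely inseparable, we write $\nu:X_{K'}\to X$ for the projection. It is a finite flat homeomorphism, so
\begin{equation}\label{E:nu}
\nu^*\nu_*=[K':K]\quad\text{on }\chow_i(X_{K'}).
\end{equation}

\section{Flat cohomology of curves}\label{S:flat}

Here we collect the standard facts on $\mu_q$-cohomology needed in Sections \ref{S:threefold} and \ref{S:insep}. The field $K$ has characteristic $p$, and $q>1$.

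The group $H^1(V,\mu_q)$ classifies line bundles on $V$ with a trivialization of their $q$-th power. For a field $F$ it is $F^\times/F^{\times q}$. There is also the Kummer sequence
\begin{equation}\label{E:kummer}
0\to\pic(V)/q\to H^2(V,\mu_q)\to\br(V)[q]\to0.
\end{equation}
The groups $H^j(V,\mu_q)$ are the \'etale hypercohomology groups of $\gm\xrightarrow{q}\gm$. So for a finite locally free morphism $V'\to V$, the norm on units induces maps
\[
N_{V'/V}:H^j(V',\mu_q)\to H^j(V,\mu_q).
\]
They commute with base change, are compatible with the norm of line bundles, and satisfy the projection formula for cup product with $H^1(V,\zz/q)$; see \cite[XVII, \S6.3]{SGA4}.

Suppose that $K$ is separably closed and that $V$ is a proper $K$-scheme of dimension at most one. Then $\br(V)=0$ \cite[Cor.~5.8]{brauerIII}, so $H^2(V,\mu_q)=\pic(V)/q$. The degree of line bundles over $K$ therefore gives a map $\deg:H^2(V,\mu_q)\to\zz/q$. Norms preserve it.

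\begin{lem}\label{L:duality}
Let $K$ be separably closed. Let $T$ be a smooth connected curve over $K$ with regular projective completion $\tbar$, and let $h\in H^1(\tbar,\mu_q)$. If $\deg(\psi\cup h)=0$ for all $\psi\in H^1(\tbar,\zz/q)$, then $h$ vanishes on $T_\kbar$.
\end{lem}

\begin{proof}
Let $\widetilde T$ be the smooth completion of $T_\kbar$. It is the normalization of $\tbar$ in a purely inseparable extension of its function field. Hence $\widetilde T\to\tbar$ is a universal homeomorphism, and $H^1(\tbar,\zz/q)=H^1(\widetilde T,\zz/q)$. Pull-back to $\widetilde T$ preserves degrees, since $\widetilde T\to\tbar_\kbar$ is birational. Finally, the pairing $H^1(\widetilde T,\zz/q)\times H^1(\widetilde T,\mu_q)\to\zz/q$ is perfect, by Artin--Milne duality \cite{AM}.
\end{proof}

Now let $K$ be arbitrary, let $D$ be a smooth projective geometrically integral curve over $K$, and let $g\in H^1(D,\mu_q)$. Apply Deligne's pairing \cite[XVIII, \S1.3]{SGA4} to the line bundle underlying $g$ and to the trivialization of its $q$-th power. This gives a homomorphism
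\[
\langle-,g\rangle:\pic(T\times_KD)\to H^1(T,\mu_q),
\]
functorial in the $K$-scheme $T$. For an effective Cartier divisor $M$ that is finite and flat over $T$,
\begin{equation}\label{E:deligne}
\langle M,g\rangle=N_{M/T}(g|_M).
\end{equation}

\begin{lem}\label{L:Du}
Let $u\in\kbar^\times$. There exist a smooth projective geometrically integral curve $D_u$ over $K$ of positive genus, a class $g\in H^1(D_u,\mu_q)$, a $K$-point $P_0$, and a point $P_1$ with residue field $K(u)$, such that $P_0^*g=1$ and $P_1^*g=u$. Moreover, for any field $F\supseteq K$ and any $v\in F^\times$, the class $g$ takes the value $v$ at a point defined over a finite separable extension of $F$.
\end{lem}

\begin{proof}
Let $m$ be the minimal polynomial of $u$, and choose $j\ge1$ with $\deg m+j-1$ prime to $p$. Let $D_u$ be the regular projective model of
\[
z^q-z=x^{-1}(x-1)^jm(x).
\]
The map $x:D_u\to\pp^1$ is \'etale over $\gm$. It is totally ramified over $0$ and $\infty$, where the right side has poles of order prime to $p$. The two points above $0$ and $\infty$ are thus regular and $K$-rational, so $D_u$ is smooth and geometrically integral. The divisor of $x$ is divisible by $q$, so the class of $x$ extends to a class $g\in H^1(D_u,\mu_q)$. If the genus were zero, $x$ would be a constant times a $q$-th power, whereas $dx\ne0$. Take $P_0=(1,0)$ and $P_1=(u,0)$. For the last assertion take any point with $x=v$.
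\end{proof}

\section{Algebraic equivalence: pseudo-abelian parameter spaces}\label{S:pseudo}

This section contains the positive results for separable extensions. We use two statements from \cite{ACMV}.

\begin{teo}[{\cite[Lem.~4.14, Prop.~3.14]{ACMV}}]\label{T:ACMV}
Let $X$ be a scheme of finite type over a field $K$.
\begin{enumerate}
\item If $L/K$ is separable and algebraic, each algebraically trivial class on $X_L$ is parameterized by a smooth geometrically integral quasi-projective curve over $K$ having a $K$-point.
\item A class on $X$ that is parameterized by a smooth projective curve is parameterized by an abelian variety.
\end{enumerate}
\end{teo}

We also use the following without comment. If $a=Z_{t_1}-Z_{t_0}$, and the points $t_j$ lift along a morphism $T'\to T$ of smooth geometrically integral $K$-varieties, then $a$ is parameterized by $T'$. One takes the refined Gysin pull-back of $Z$.

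\subsection{Restriction of the base field}
For separable extensions, the next lemma is contained in \cite[Prop.~3.24]{ACMV}.

\begin{lem}\label{L:restriction}
Let $K'/K$ be a finite extension, and let $X'$ be a scheme of finite type over $K'$. A class on $X'$ that is algebraically trivial over $K'$ is algebraically trivial on the $K$-scheme $X'$.
\end{lem}

\begin{proof}
Write the class as $Z_{t_1}-Z_{t_0}$ using a smooth geometrically integral quasi-projective curve $T'$ over $K'$. Its Weil restriction $T=R_{K'/K}T'$ is smooth and geometrically connected \cite[Props.~A.5.2 and A.5.9]{CGP}, and $T(K)=T'(K')$. Pull $Z$ back along the canonical map $T_{K'}\to T'$. The result is a class on $T_{K'}\times_{K'}X'=T\times_KX'$ with the same fibers at $t_0$ and $t_1$.
\end{proof}

\subsection{Jacobians of regular curves}

\begin{lem}\label{L:jacobian}
Let $T$ be a smooth geometrically integral quasi-projective curve over $K$ with a $K$-point. Let $\tbar$ be its regular projective completion, put $J=\pic^0_{\tbar/K}$, and let $Z\in\chow_{i+1}(T\times X)$. There is a class $\widehat Z\in\chow_{i+d_J}(J\times X)$ such that, for every algebraic extension $L/K$, the map $t\mapsto\widehat Z_t$ is a homomorphism $J(L)\to\chow_i(X_L)$ sending $\mathcal O(t_1-t_0)$ to $Z_{t_1}-Z_{t_0}$ for all $t_0,t_1\in T(L)$.
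\end{lem}

\begin{proof}
The group $J$ is smooth and connected, and there is a Poincar\'e bundle $\mathcal P$ on $J\times\tbar$ \cite[Ch.~8]{BLR}. Extend $Z$ to a class $\overline Z$ on $\tbar\times X$. Using the projections from $J\times\tbar\times X$, set
\[
\widehat Z=p_{13*}\bigl(c_1(p_{12}^*\mathcal P)\cap p_{23}^*\overline Z\bigr).
\]
Refined Gysin maps commute with the operations in this formula \cite[Thm.~6.2, Props.~6.3 and 6.5]{fulton}. So $\widehat Z_t$ is the push-forward to $X_L$ of $c_1(\mathcal P_t)\cap\overline Z_L$, which is additive in $t$. For $t_j\in T(L)$, the push-forward of $c_1(\mathcal O(t_j))\cap\overline Z_L$ is $Z_{t_j}$.
\end{proof}

\subsection{Pseudo-abelian variety triviality}

\begin{pro}\label{P:cover}
Let $K$ be imperfect, and let $J$ be a smooth connected commutative $K$-group such that $J_\kbar$ contains no nontrivial torus. Let $L/K$ be a separable algebraic extension, and let $t\in J(L)$. There is a surjective homomorphism $E\to J$ from a pseudo-abelian variety over $K$ such that $t$ lifts to $E(L)$.
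\end{pro}

\begin{proof}
Let $W_n$ be the group of Witt vectors of length $n$. We first construct a homomorphism $\phi:J\to W_n^r$, for some $n$ and $r$, with proper kernel and with $\phi(t)=0$.

By Chevalley's theorem, $J_\kbar$ is an extension of an abelian variety by a unipotent group. The latter is killed by some $p^m$. So $p^mJ$ is an abelian variety, and $J/p^mJ$ is unipotent. The Galois conjugates of the image of $t$ generate a finite subgroup of $(J/p^mJ)(\ksep)$. Let $U$ be the quotient of $J/p^mJ$ by the corresponding finite \'etale subgroup. Over the perfect closure of $K$, the commutative unipotent group $U$ embeds in some $W_n^r$ \cite[V, \S1, 2.5]{DG}. The embedding is defined over some $K^{1/q}$, so the Frobenius twist $U^{(q)}$ embeds in $W_n^r$ over $K$. Let $\phi$ be the composite $J\to U\to U^{(q)}\to W_n^r$.

Choose $s\in K\setminus K^p$, with Teichm\"uller lift $[s]$. Let $G\subset W_n\times W_n$ be the subgroup scheme defined by $\fr^n(\mathbf y)=[s]\fr^n(\mathbf x)$. In coordinates its equations are
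\[
y_j^{p^n}=s^{p^j}x_j^{p^n},\qquad 0\le j<n.
\]
None of the $s^{p^j}$ is a $p^n$-th power in $\ksep$, so $G(\ksep)=0$. The projection $\mathbf x:G\to W_n$ is faithfully flat with finite kernel $G_0$. By a theorem of Raynaud \cite[Thm.~3.1.1]{BBM}, $G_0$ embeds in an abelian variety $A$ over $K$. As in \cite[Lem.~6.1]{totaroPAV}, form the push-out $E_0=(A\times G)/G_0$. It sits in exact sequences
\[
0\to A\to E_0\to W_n\to0,\qquad 0\to G\to E_0\to A/G_0\to0.
\]
A smooth connected affine subgroup of $E_0$ maps trivially to $A/G_0$, so it lies in $G$. It is then trivial, because its $\ksep$-points are dense in it.

Put $E=J\times_{W_n^r}E_0^r$. This is an extension of $J$ by $A^r$, so it is smooth and connected, and $(t,0)\in E(L)$ lifts $t$. A smooth connected affine subgroup of $E$ has trivial image in each factor $E_0$. It is therefore contained in the proper group scheme $\ker\phi$, and so it is trivial.
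\end{proof}

\begin{teo}\label{T:pseudo}
Let $X$ be of finite type over a field $K$, let $L/K$ be separable and algebraic, and let $a\in\chow_i(X_L)$ be algebraically trivial. Then $a$ is parameterized by a pseudo-abelian variety over $K$.
\end{teo}

\begin{proof}
By Theorem \ref{T:ACMV}(1) and Lemma \ref{L:jacobian}, we have $a=\widehat Z_t-\widehat Z_0$ with $t\in J(L)$, where $J$ is the Jacobian of a regular projective geometrically integral curve $\tbar$. If $K$ is perfect, $J$ is an abelian variety. In general $\tbar$ is normal, hence geometrically unibranch, so the normalization of $\tbar_\kbar$ is a homeomorphism. It follows that $J_\kbar$ is an extension of an abelian variety by a unipotent group \cite[\S9.2, Prop.~9]{BLR}. For imperfect $K$ we now pull $\widehat Z$ back to the group $E$ of Proposition \ref{P:cover}.
\end{proof}

\subsection{Divisors and zero-cycles}
The following consequence of the theory of the Picard scheme shows that Theorem \ref{thB} has no analogue in dimension at most two.

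\begin{pro}\label{P:low}
Let $X$ be a smooth projective geometrically integral variety over a field $K$, and let $i=0$ or $i=d_X-1$. Every algebraically trivial class $a\in\chow_i(X)$ is parameterized by an abelian variety.
\end{pro}

\begin{proof}
We may assume that $K$ is imperfect, hence infinite. By Lemma \ref{L:bertini} and Theorem \ref{T:ACMV}(2), it is enough to find a smooth projective parameter space.

Let $i=d_X-1$. The scheme $A=(\pic^0_{X/K})_{\mathrm{red}}$ is an abelian variety \cite[Cor.~3.2]{FGA}. We have $a\in A(K)$, since a parameter space is reduced and connected. Choose a line bundle $\mathcal L$ so ample that its twist by each geometric point of $A$ has nonzero sections and no higher cohomology. The effective divisors with class in $\mathcal L+A$ then form a projective scheme that is \'etale locally a projective bundle over $A$ \cite[\S8.2]{BLR}. The class $a$ is the difference of two $K$-rational members of this family.

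Let $i=0$ and $d_X\ge2$. A general complete intersection curve of large degree through a closed point $P$ is regular at $P$ and smooth elsewhere. On that curve $P$ is a difference of very ample divisors, and these can be chosen \'etale over $K$. So $a$ is represented by a cycle of degree zero supported at separable points. By Lemma \ref{L:bertini} this cycle lies on a smooth projective geometrically integral curve in $X$, where it defines a point of the Jacobian. Apply the previous paragraph to that curve and push forward.
\end{proof}

\section{Algebraic equivalence: a smooth projective threefold}\label{S:threefold}

Throughout this section $K$ is an imperfect field of characteristic $p$. We fix $s\in K\setminus K^p$ and $q=p^n$ with $n\ge1$, and we put $K'=K(s^{1/q})$. All the constructions commute with separable extensions of $K$.

\subsection{A cyclic cover with an inseparable fixed point}
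Let $C_0$ be the smooth projective curve over $\ff_p$ given by the equation
\[
\fr(\mathbf y)-\mathbf y=(x,0,\dots,0)
\]
in Witt vectors of length $n$. The map $x:C_0\to\pp^1$ is Galois with group $\langle\sigma\rangle\cong\zz/q$, and it is \'etale over $\mathbb A^1$. It is totally ramified over $\infty$, because its first layer $y_0^p-y_0=x$ is. Let $\pi:C\to\pp^1_K$ be the normalization of the pull-back of this cover along
\[
\pp^1_K\to\pp^1_{\ff_p},\qquad v\mapsto x=sv^{q^2}+v^{q^2-1}.
\]
Then $\sigma$ acts on $C$ with quotient $\pp^1_K$, and $\pi$ is \'etale over $\mathbb A^1_K$.

\begin{lem}\label{L:C}
The curve $C$ is smooth and geometrically integral. It has a single point $e$ over $v=\infty$, with ramification index one and residue field $K'$. Moreover
\[
\mathcal O_{C,e}/\mathfrak m_e^q\cong K[w]/\bigl((w^q-s)^q\bigr)
\]
as $K$-algebras, and $\sigma$ acts trivially on this ring.
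\end{lem}

\begin{proof}
Choose a uniformizer $t$ at the point of $C_0$ over $\infty$, scaled so that the unit $\epsilon=x^{-1}t^{-q}$ is congruent to $1$ modulo $t$. Put $\tau=1/v$ and $w=\tau^q/t$. Since $x=\tau^{-q^2}(s+\tau)$, we have
\begin{equation}\label{E:w}
w^q=(s+\tau)\epsilon.
\end{equation}
So at any point $e$ over $\tau=0$, the function $w$ is a unit whose residue is $s^{1/q}$. As $\pi$ has degree $q$, the point $e$ is unique, its residue field is $K'$, and $\tau$ is a uniformizer there.

Now $t=\tau^q/w$ lies in $\mathfrak m_e^q$, so \eqref{E:w} gives $\tau\equiv w^q-s$ modulo $\mathfrak m_e^q$. Hence $\mathcal O_{C,e}/\mathfrak m_e^q$ is a quotient of $K[w]/((w^q-s)^q)$. Both rings have dimension $q^2$ over $K$, so they are equal. Since $q\ge2$, the fiber of $\Omega^1_{C/K}$ at $e$ is generated by $dw$, and $C$ is smooth. It is geometrically connected, having only one geometric point over $\infty$. Finally, $\sigma$ has $p$-power order, so $\sigma(t)/t\equiv1$ modulo $t$ on $C_0$. Therefore $\sigma(w)\equiv w$ modulo $\mathfrak m_e^q$.
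\end{proof}

\begin{lem}\label{L:invariant}
Every $\sigma$-invariant element of $\pic(C)/q$ has degree zero in $\zz/q$.
\end{lem}

\begin{proof}
Let $\delta\in\pic(C)$ satisfy $(\sigma-1)\delta=q\delta'$. Then $\delta'$ has degree zero, so $\sum_j\sigma^j\delta'=\pi^*\pi_*\delta'=0$. Since $q-\sum_j\sigma^j$ is a multiple of $\sigma-1$ in $\zz[\sigma]$, we get $q\delta'\in(\sigma-1)\pic^0(C)$. After changing $\delta$ by a class of degree zero, we may thus assume that $\sigma\delta=\delta$.

Represent $\delta$ by a divisor $\Delta$, and write $\sigma\Delta-\Delta=\dv(\phi)$. The norm $c=\prod_j\sigma^j(\phi)$ has trivial divisor, so $c\in K^\times$. In particular $\phi$ is a unit at $e$. Write $\phi\equiv\phi_0(w)$ modulo $\mathfrak m_e$, where $\phi_0$ is a polynomial over $K$ of degree less than $q$. By Lemma \ref{L:C},
\[
c\equiv\phi^q\equiv\phi_0(w)^q\pmod{(w^q-s)^q}.
\]
The polynomial $\phi_0^q$ has degree less than $q^2$, so it equals $c$. Thus $c\in K^{\times q}$, and we can rescale $\phi$ to have norm one. By Hilbert's Theorem 90, $\Delta$ is then linearly equivalent to a $\sigma$-invariant divisor. All ramification indices of $\pi$ are one, so an invariant divisor is pulled back from $\pp^1_K$. Its degree is therefore divisible by $q$.
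\end{proof}

\subsection{The surface}
Let $\btil$ be the fiber product of the two maps $x,x^{-1}:C_0\to\pp^1$. Their branch points are distinct, so $\btil$ is a smooth projective curve over $\ff_p$ on which the diagonal action of $\langle\sigma\rangle$ is free. The first projection $\btil\to C_0$ is totally ramified over the $\ff_p$-point $x=0$, $\mathbf y=0$. So $\btil$ is geometrically connected and has an $\ff_p$-point. Let $b_0$ be the image of this point in $B=\btil/\langle\sigma\rangle$. Using the diagonal action again, set
\[
Y=(\btil_K\times C)/\langle\sigma\rangle,\qquad f:Y\to B_K,\qquad\lambda=f^*\mathcal O(b_0).
\]
Then $Y$ is a smooth projective geometrically integral surface. The point $e$ gives a $\sigma$-fixed $K'$-point of $C$, and hence a section
\[
\Gamma\subset Y_{K'}
\]
of $f$ over $K'$. The next proposition is in contrast with the existence of this section.

\begin{pro}\label{P:surface}
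Assume that $K$ is separably closed, and let $k\subset K$ be the algebraic closure of $\ff_p$. For $b\in B(k)$, every class in $H^2(Y,\mu_q)$ has degree zero on $f^{-1}(b)$. In particular, the degree of $\lambda$ on every curve in $Y$ is divisible by $q$.
\end{pro}

\begin{proof}
Let $\gamma$ be the pull-back of the given class to $\btil_K\times C$. Restricting $\gamma$ to the curves $\{P\}\times C$, for $P\in\btil(k)$, defines a homomorphism
\[
r:\operatorname{Div}(\btil_k)\to H^2(C,\mu_q)=\pic(C)/q.
\]
We claim that $r$ factors through $\pic(\btil_k)$.

First let $\Delta_0$ and $\Delta_1$ be linearly equivalent reduced effective divisors. To prove $r(\Delta_0)=r(\Delta_1)$ we may remove their common points, and assume that they are the fibers over $0$ and $\infty$ of a finite morphism $\btil_k\to\pp^1_k$. Then $r(\Delta_0)$ and $r(\Delta_1)$ are the restrictions to $\{0\}\times C$ and $\{\infty\}\times C$ of the norm of $\gamma$, which is a class in $H^2(\pp^1\times C,\mu_q)$. We have $\br(\pp^1\times C)=\br(C)=0$ \cite[\S6.1]{CTS}, so this class comes from a line bundle. Its two restrictions therefore agree.

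Now fix a reduced effective divisor $\Delta$ of degree greater than twice the genus of $\btil$. By Bertini's theorem, any divisor of at least this degree is linearly equivalent to a reduced effective divisor avoiding a prescribed point. Adding one point at a time and using the previous paragraph, we find for each effective divisor $\Delta_0$ a reduced effective divisor $\Delta_0'\sim\Delta+\Delta_0$ with $r(\Delta_0')=r(\Delta)+r(\Delta_0)$. If $\Delta_0\sim\Delta_1$ are effective, then $\Delta_0'\sim\Delta_1'$, and so $r(\Delta_0)=r(\Delta_1)$. This proves the claim.

Since $\pic^0(\btil_k)$ is divisible, $r(P)$ does not depend on $P\in\btil(k)$. Since $\gamma$ is invariant under the diagonal action, $r(P)=\sigma^*r(\sigma P)=\sigma^*r(P)$. By Lemma \ref{L:invariant}, $r(P)$ has degree zero. If $P$ lies over $b$, then $\{P\}\times C$ maps isomorphically to $f^{-1}(b)$, which gives the first assertion. For the second, apply the first to the class of the curve, with $b=b_0$.
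\end{proof}

\subsection{An invariant of families of $1$-cycles}\label{S:theta}
Let $D$ be a smooth projective geometrically integral curve over $K$, let $g\in H^1(D,\mu_q)$, and put $X=Y\times D$.

\begin{dfn}
For a scheme $T$ that is smooth and of finite type over an extension field of $K$, define
\[
\theta:\chow^2(T\times_KX)\to H^1(T,\mu_q),\qquad\theta(Z)=\bigl\langle\operatorname{pr}_*(c_1(\lambda)\cap Z),\,g\bigr\rangle,
\]
where $\operatorname{pr}:T\times Y\times D\to T\times D$ is the projection.
\end{dfn}

The homomorphism $\theta$ commutes with extension of the ground field and with pull-back in $T$. In particular it gives maps $\chow_1(X_L)\to L^\times/L^{\times q}$, and
\begin{equation}\label{E:fiber}
\theta(Z_t)=t^*\theta(Z)\qquad\text{for }t\in T(L).
\end{equation}

\begin{pro}\label{P:key}
Assume that $K$ is separably closed. Let $T$ be a smooth connected quasi-projective curve over $K$, and let $Z\in\chow^2(T\times X)$. Then $\theta(Z)$ vanishes on $T_\kbar$.
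\end{pro}

\begin{proof}
We may assume that $Z$ is the class of an integral surface. Let $\tbar$ be the regular projective completion of $T$, and let $\Sigma$ be the normalization of the closure of $Z$ in $\tbar\times X$. Write
\[
\alpha:\Sigma\to Y,\qquad\beta:\Sigma\to\tbar\times D
\]
for the projections. The surface $\tbar\times D$ is regular, so $M=\beta_*(c_1(\alpha^*\lambda)\cap[\Sigma])$ is an element of $\pic(\tbar\times D)$. The class $h=\langle M,g\rangle\in H^1(\tbar,\mu_q)$ restricts to $\theta(Z)$ on $T$.

If $\alpha(\Sigma)$ is a point, then $M=0$. Suppose that $\alpha(\Sigma)$ is a curve, with normalization $V$. Then $\Sigma\to V$ is flat, and $c_1(\alpha^*\lambda)\cap[\Sigma]$ is the pull-back of $z=c_1(\lambda)\cap[V]$. By Proposition \ref{P:surface}, $q$ divides $\deg z$. The curve $V_\kbar$ is irreducible, so the degree zero part of $\chow_0(V_\kbar)$ is divisible. Hence $z_\kbar$ is divisible by $q$. The same is then true of $M$ on $T_\kbar\times D$, so $\theta(Z)$ vanishes on $T_\kbar$.

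Suppose now that $\alpha$ is surjective. It is finite over an open set $U\subseteq Y$ with finite complement. It is also flat over $U$, because $\Sigma$ is Cohen--Macaulay and $Y$ is regular. Choose $b\in B(k)$ with $f^{-1}(b)\subset U$, where $k$ is as in Proposition \ref{P:surface}. Let $\Lambda=\alpha^{-1}(f^{-1}(b))$, and write $\beta_*[\Lambda]=\sum n_jM_j$ with the $M_j$ prime divisors. The class of $b-b_0$ is divisible by $q$ in $\pic(B_k)$. So, writing cohomology additively,
\begin{equation}\label{E:h}
h=\sum n_j\langle M_j,g\rangle.
\end{equation}

Let $\psi\in H^1(\tbar,\zz/q)$, and put $\gamma=\psi\cup g\in H^2(\tbar\times D,\mu_q)$. The norm of $\beta^*\gamma$ along $\alpha$ is a class in $H^2(U,\mu_q)$. Removing finitely many closed points from a regular surface changes neither its Picard group nor its Brauer group \cite[Thm.~6.1]{brauerIII}. So by \eqref{E:kummer} this class extends to $Y$, and by Proposition \ref{P:surface} it has degree zero on $f^{-1}(b)$. Norms commute with base change and preserve degrees, so $\beta^*\gamma$ has degree zero on $\Lambda$. On the scheme-theoretic image of $\Lambda$, the class $\gamma$ comes from a line bundle. The projection formula therefore gives
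\begin{equation}\label{E:sum}
\sum n_j\deg(\gamma|_{M_j})=0.
\end{equation}

We claim that $\deg(\gamma|_{M_j})=\deg(\psi\cup\langle M_j,g\rangle)$ for each $j$. If $M_j$ dominates $\tbar$, it is finite and flat over $\tbar$, and \eqref{E:deligne} gives
\[
N_{M_j/\tbar}(\gamma|_{M_j})=\psi\cup N_{M_j/\tbar}(g|_{M_j})=\psi\cup\langle M_j,g\rangle.
\]
Otherwise $M_j$ is the fiber over a closed point of $\tbar$. That point has separably closed residue field, so $\psi$ vanishes on $M_j$. Also $\langle M_j,g\rangle$ vanishes at the generic point of $\tbar$, and hence is zero because $\tbar$ is normal. This proves the claim.

Equations \eqref{E:h} and \eqref{E:sum} now show that $\deg(\psi\cup h)=0$ for every $\psi$. We conclude by Lemma \ref{L:duality}.
\end{proof}

\subsection{The cycle}
Take $(D,g,P_0,P_1)$ as in Lemma \ref{L:Du}, with $u=s^{1/q}$. On $X=Y\times D$, define
\[
a=\nu_*\bigl(\Gamma\times(P_1-P_0)\bigr)\in\chow_1(X),
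\]
where $\nu:X_{K'}\to X$ is the projection.

\begin{teo}\label{T:threefold}
The class $a$ is algebraically trivial. If $q$ divides $m$, then $ma$ is parameterized by an abelian variety over $K$. If $q$ does not divide $m$, then $ma_\ksep$ is not parameterized by any smooth projective variety over $\ksep$.
\end{teo}

\begin{proof}
The class $\Gamma\times(P_1-P_0)$ is algebraically trivial over $K'$. So $a$ is algebraically trivial, by Lemma \ref{L:restriction} and proper push-forward.

Let $\delta=\nu_*(P_1-P_0)\in\pic^0(D)$. By \eqref{E:nu} and the projection formula,
\[
qa=\nu_*(\Gamma\times\nu^*\delta)=\nu_*\Gamma\times\delta.
\]
Every multiple of this class is parameterized by the Jacobian of $D$.

For the last assertion we may assume that $K$ is separably closed. Since $\Gamma$ is a section of $f$, the push-forward of $c_1(\lambda)\cap a$ to $D$ is $\delta$. By \eqref{E:deligne},
\[
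\theta(a)=N_{K'/K}(s^{1/q})=s,
\]
and $s$ has order $q$ in $K^\times/K^{\times q}$. It remains to show that $\theta$ kills every class $Z_{t_1}-Z_{t_0}$ parameterized by a smooth projective variety $T$. By Lemma \ref{L:bertini} we may assume that $T$ is a curve. By Proposition \ref{P:key}, the line bundle underlying $\theta(Z)$ is trivial on $T_\kbar$. Since $T$ is projective, it is already trivial on $T$, and $\theta(Z)$ is the class of a global unit. This unit is a constant. By \eqref{E:fiber}, $\theta(Z_{t_1})=\theta(Z_{t_0})$.
\end{proof}

This proves Theorem \ref{thB}.

\begin{rem}
Let $R$ be a commutative ring in which $p$ is not invertible. Then $s\otimes1$ is nonzero in $\bigl((\ksep)^\times/(\ksep)^{\times p}\bigr)\otimes R$. So $a\otimes1$ is not an $R$-linear combination of classes parameterized by abelian varieties. The hypothesis on the coefficient ring in \cite[Prop.~4.10]{ACMV} is therefore necessary.
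\end{rem}

\section{Algebraic equivalence: inseparable extensions}\label{S:insep}

In this section $K$ is imperfect of characteristic $p$, and $L/K$ is algebraic. We prove one positive result and three negative ones, and then deduce Theorem \ref{thC}.

\subsection{Fields with no extension of degree divisible by $p$}

\begin{pro}\label{P:divisible}
If $p\nmid[\kbar:L]$, then abelian varieties suffice for $L/K$.
\end{pro}

\begin{proof}
Let $a\in\chow_i(X_L)$ be algebraically trivial. The field $L$ is perfect, so it is a separable extension of the perfect closure of $K$. Apply Theorem \ref{T:ACMV}(1) to that extension. The resulting curve, its smooth completion, its rational point and the cycle are all defined over a finite purely inseparable extension $K_1/K$, say of degree $q=p^n$. Lemma \ref{L:jacobian} gives an abelian variety $J$ over $K_1$ and a class $\widehat Z$ on $J\times_{K_1}X_{K_1}$ such that $t\mapsto\widehat Z_t$ is additive on $J(L)$ and has $a$ in its image.

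The group $J(L)$ is $p$-divisible, because $H^1(\gal(\kbar/L),J(\kbar)[p])=0$. So $a=q^2\widehat Z_t$ for some $t\in J(L)$. Since $K_1^q\subseteq K$, the Frobenius twist $J^{(q)}$ is of the form $A_{K_1}$ for an abelian variety $A$ over $K$. Let $V:A_{K_1}\to J$ be the iterated Verschiebung, so that $V\circ\fr^n=q$, and put
\[
Z=\nu_*V^!\widehat Z\in\chow_{i+d_A}(A\times_KX).
\]
By \eqref{E:nu}, $Z_{K_1}=qV^!\widehat Z$. Hence $Z_0=0$, and the fiber of $Z$ at $\fr^n(t)\in A(L)$ is $q\widehat Z_{qt}=a$.
\end{proof}

\subsection{Classes with no smooth parameter space}
Call a $K$-scheme $X$ a \emph{counterexample for $L/K$} if some algebraically trivial class on $X_L$ is not parameterized by any smooth $K$-variety.

\begin{lem}\label{L:enlarge}
Let $K_1/K$ be finite and separable, and put $L_1=LK_1$. A counterexample $X$ for $L_1/K_1$, viewed as a $K$-scheme, is a counterexample for $L/K$. Moreover, every finite separable extension of $L$ is of the form $LK_1$.
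\end{lem}

\begin{proof}
The scheme $X\times_{K_1}L_1$ is open and closed in $X\times_KL$. The given class $a$ on it is algebraically trivial over $L$, by Lemma \ref{L:restriction}. Suppose that $a=Z_{t_1}-Z_{t_0}$, with $T$ smooth over $K$ and $t_j\in T(L)$. Regard $Z$ as a class on $T\times_KX=T_{K_1}\times_{K_1}X$, and regard the $t_j$ as $L_1$-points of $T_{K_1}$. Restricting to $X\times_{K_1}L_1$ shows that $a$ is parameterized by $T_{K_1}$, a contradiction.

If $\xi$ is separable over $L$, then $L(\xi)=L(\xi^{p^j})$ for all $j$, and $\xi^{p^j}$ is separable over $K$ for large $j$. This proves the last assertion.
\end{proof}

\begin{pro}\label{P:imperfect}
If $L/K$ is not separable and $L$ is imperfect, then some smooth projective threefold is a counterexample for $L/K$.
\end{pro}

\begin{proof}
Take $q=p$, and let $(D,g,P_0)$ be given by Lemma \ref{L:Du} over $\ff_p$, with $u=1$. Choose $v\in L\setminus L^p$. The field $L$ contains an element that is inseparable over $K$ and whose $p$-th power is separable over $K$. So by Lemmas \ref{L:enlarge} and \ref{L:Du} we may assume that there is an $s\in K\setminus K^p$ with $s^{1/p}\in L$, and a point $P\in D(L)$ with $P^*g=v$.

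Put $K_0=\ff_p(s)$. Then $K/K_0$ is separable, since $K_0^{1/p}=K_0(s^{1/p})$, and $K_0\subseteq L^p$. Let $X_0=Y\times D$ be the threefold of \S\ref{S:theta} over $K_0$, and let $X=(X_0)_K$. The class
\[
a=\Gamma_L\times(P-P_0)\in\chow_1(X_L)
\]
is algebraically trivial, and $\theta(a)=v$.

Suppose that $a=Z_{t_1}-Z_{t_0}$ with $T$ smooth over $K$. The field $K$ is a filtered union of smooth $K_0$-algebras. So there are a smooth $K_0$-scheme $T_0$ of finite type, a flat morphism $T\to T_0$, and a class $Z_0\in\chow^2(T_0\times_{K_0}X_0)$ that pulls back to $Z$. Put $h=\theta(Z_0)$. Viewing the $t_j$ as $L$-points of $T_0$, we get from \eqref{E:fiber} that
\begin{equation}\label{E:v}
t_1^*h/t_0^*h=v\quad\text{in }L^\times/L^{\times p}.
\end{equation}

Locally $h$ is the class of a unit, so it defines a form $d\log h\in H^0(T_0,\Omega^1_{T_0/K_0})$. By Proposition \ref{P:key}, this form restricts to zero on every smooth affine curve in $T_0\times_{K_0}K_0^{\mathrm{sep}}$. The $K_0^{\mathrm{sep}}$-points are dense, and each tangent vector at such a point is tangent to such a curve. Hence $d\log h=0$. By \eqref{E:v}, $dv=0$ in $\Omega^1_{L/K_0}$. This module equals $\Omega^1_{L/\ff_p}$, because $K_0\subseteq L^p$. So $v\in L^p$, a contradiction.
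\end{proof}

\begin{rem}
A threefold obtained through Lemma \ref{L:enlarge} is integral, but need not be geometrically connected. If $L/K$ is finite and purely inseparable, that lemma can be avoided. One takes $K_0=K$ and $D=D_v$, where $v\in L$ has $dv\ne0$ in $\Omega^1_{L/K}$. The same argument then gives a geometrically integral counterexample.
\end{rem}

\begin{pro}\label{P:perfect}
If $L$ is perfect and has a finite extension of degree divisible by $p$, then some smooth quasi-projective threefold is a counterexample for $L/K$.
\end{pro}

\begin{proof}
Some finite extension $L_1$ of $L$ has a cyclic extension of degree $p$, given by an equation $\zeta^p-\zeta=u$. Replacing $u$ by $u^{p^j}$, we may take $u$ separable over $K$. So by Lemma \ref{L:enlarge} we may assume that $u\in K$ and that its class in $H^1(L,\zz/p)$ is nonzero.

Choose $c\in K\setminus\{0,-u\}$, and let $D$ be the regular projective model of
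\[
\eta^p-\eta=\xi^{-1}(\xi-c)(\xi-c-u).
\]
As in Lemma \ref{L:Du}, it is smooth and geometrically integral. The function $\xi-(\eta^p-\eta)$ is regular at the pole of $\xi$. So the equation $\zeta^p-\zeta=\xi$ defines a class $\chi\in H^1(D,\zz/p)$. Evaluating $\chi$ at closed points and taking traces gives a homomorphism $\chow_0(D_L)\to H^1(L,\zz/p)$. (It respects rational equivalence because $H^1(\pp^1_L,\zz/p)=H^1(L,\zz/p)$.) For the points $P_0=(c,0)$ and $P_1=(c+u,0)$, it sends $P_1-P_0$ to $u$. Hence $P_1-P_0$ is not divisible by $p$ in $\chow_0(D_L)$.

Choose $s\in K\setminus K^p$, put $K'=K(s^{1/p})\subseteq L$, and consider the smooth surface
\[
U=\{xy=z^p-s\}\setminus\{x=y=0\}\subset\mathbb A^3_K.
\]
It is the union of the open set $\{x\ne0\}\cong\gm\times\mathbb A^1$ and the curve $\{x=0\}\cong\mathbb G_{m,K'}$. On $U_{K'}$ we have $\dv(x)=p\ell$, where $\ell=\{x=0,\ z=s^{1/p}\}$. It follows that $\pic(U_L)\cong\zz/p$, with generator $\ell$. Put $X=U\times D$. The stratification shows that $U_L$ is a linear scheme, so the K\"unneth map $\chow_*(U_L)\otimes\chow_*(D_L)\to\chow_*(X_L)$ is an isomorphism \cite[Prop.~1]{totaroLin}. The algebraically trivial class
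\[
a=\ell\times(P_1-P_0)\in\chow_1(X_L)
\]
is therefore nonzero.

Now let $T$ be a smooth $K$-variety, and let $Z\in\chow^2(T\times X)$. The localization sequence for the stratification of $U$ gives
\[
Z=U\times Z'+\nu_*(\ell\times M),\qquad Z'\in\chow^2(T\times D),\quad M\in\chow^1((T\times D)_{K'}).
\]
By \eqref{E:nu}, the second term becomes $p\ell\times M=0$ over $K'$. The fibers of $Z'$ lie in $\chow^2(D_L)=0$. Hence $Z_t=0$ for every $t\in T(L)$, and $a$ is not parameterized by $T$.
\end{proof}

\subsection{Classes not parameterized by curves}

\begin{pro}\label{P:curves}
If $[K:K^p]\ge p^2$ and $K^{1/p}\subseteq L$, then smooth curves do not suffice for $L/K$.
\end{pro}

\begin{proof}
Choose $u_1,u_2\in K^{1/p}$ with $[K(u_1,u_2):K]=p^2$. The extension $K(u_1,u_2)/K$ is not simple. Put
\[
S=\{u_1,\ u_2,\ 1+u_1,\ 1+u_2,\ u_1+u_2\},\qquad X=\bigsqcup_{u\in S}D_u,
\]
with $D_u$ as in Lemma \ref{L:Du} for $q=p$. Let $a\in\chow_0(X_L)$ be the algebraically trivial class that equals $P_1-P_0$ on each $D_u$. Suppose that $a=Z_{t_1}-Z_{t_0}$ with $T$ a smooth curve over $K$. We may replace $K$ by $\ksep$ and $L$ by $\kbar$.

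Let $E_j\subset\kbar$ be the residue field of $t_j$. Since $T$ is locally \'etale over $\mathbb A^1_K$, this is a simple purely inseparable extension of $K$. Every intermediate extension is then simple as well. Put
\[
E=E_0\cap E_1,\qquad F_j=E_j\cap E^{1/p},\qquad F=F_0F_1.
\]
Then $[F_j:E]\le p$ and $F_0\cap F_1=E$. Hence $F=F_0\otimes_EF_1$. Also $F^p\subseteq E$.

Fix $u\in S$, let $Q=\pic_{D_u/K}$, and let $a_j\in Q(E_j)$ be the class of $Z_{t_j}$ on $D_u$. Then $a_1-a_0=P_1-P_0$ lies in $Q(K^{1/p})$. So the images of $a_0$ and $a_1$ under the Frobenius map $Q\to Q^{(p)}$ differ by a $K$-point. Each image is thus defined over both $E_0$ and $E_1$, hence over $E$. It follows that $a_j\in Q(F_j)=\pic((D_u)_{F_j})$. In particular $P_1-P_0\in Q(F)$. Since $D_u$ embeds in its Jacobian, $P_1$ is defined over $F$, and $u\in F$. Pairing with $g$ gives
\[
u=\langle a_1,g\rangle/\langle a_0,g\rangle\quad\text{in }F^\times/F^{\times p}.
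\]
As $F^p\subseteq E$, we conclude that $u\in F_0^\times F_1^\times$.

So every element of $S$ is a decomposable tensor in $F_0\otimes_EF_1$. If two nonzero decomposable tensors have a decomposable sum, then they share a factor up to a scalar, and so their ratio lies in $F_0$ or $F_1$. Hence each of $u_1$, $u_2$ and $u_1/u_2$ lies in $F_0$ or $F_1$. Two of the three lie in the same $F_j$, so $K(u_1,u_2)\subseteq E_j$. This is impossible, because $E_j/K$ is simple.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}\label{S:proofC}
For perfect $K$, all four conditions hold and all four collections suffice, by \cite[Thm.~2]{ACMV}. So let $K$ be imperfect.

Suppose first that $L/K$ is separable. Then $L$ is imperfect, so the condition $p\nmid[\kbar:L]$ fails. Smooth curves suffice by Theorem \ref{T:ACMV}(1), and pseudo-abelian varieties suffice by Theorem \ref{T:pseudo}. Smooth projective varieties do not suffice, by Theorem \ref{T:threefold}.

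Suppose next that $L/K$ is not separable and that the condition $p\nmid[\kbar:L]$ fails. Then smooth varieties do not suffice, by Proposition \ref{P:imperfect} or Proposition \ref{P:perfect}.

Suppose finally that $p\nmid[\kbar:L]$. Then $L$ is perfect, so it contains $K^{1/p}$. Abelian varieties suffice by Proposition \ref{P:divisible}. If $[K:K^p]=p$, then $[F:F^p]=p$ for every finite extension $F/K$, so $\dim_F\Omega^1_{F/K}\le1$. By Lemma \ref{L:bertini}, smooth projective curves then suffice too. If $[K:K^p]\ge p^2$, smooth curves do not suffice, by Proposition \ref{P:curves}. These cases give assertions (1)--(4). \qed

\appendix

\section{A Bertini theorem at inseparable points}

We used the following special case of \cite[Thm.~7]{KA}. The hypothesis on the residue fields holds for separable points. It is also necessary, since it holds for every closed point of a smooth curve.

\begin{lem}\label{L:bertini}
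Let $T$ be a smooth projective geometrically integral variety of positive dimension over an infinite field $K$. Let $P_1,\dots,P_r$ be closed points of $T$ such that each $\Omega^1_{\kappa(P_j)/K}$ has dimension at most one over $\kappa(P_j)$. Then some smooth projective geometrically integral curve in $T$ contains all the $P_j$.
\end{lem}

\begin{proof}
Suppose that $d_T\ge2$. The map $\mathfrak m_{P_j}/\mathfrak m_{P_j}^2\to\Omega^1_{T/K}\otimes\kappa(P_j)$ has cokernel $\Omega^1_{\kappa(P_j)/K}$, so it is nonzero. A general hypersurface section of large degree through the $P_j$ is therefore smooth at these points. It is smooth elsewhere by the classical Bertini theorem, since the linear system defines an immersion away from the $P_j$. It is geometrically connected because it is an ample divisor. Now argue by induction on $d_T$.
\end{proof}

\end{document}
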